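\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\del}{\partial}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hp}{\lfloor p/2\rfloor}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

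\begin{document}

\title{Finite determinacy of holomorphic gauges in generalized complex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We ask when a generalized complex structure is $B$-field equivalent to a holomorphic Poisson structure near a compact brane. If the normal bundle is 2-convex, we prove that this happens exactly when it happens to a finite order, and we determine the optimal order. The brane need not be Abelian or Poisson, and no cohomology group is assumed to vanish. We also prove that holomorphic Poisson structures on a compact 2-convex manifold with boundary are rigid under generalized complex deformations as soon as $H^2(M;\R)\to H^{0,2}(M)$ is onto. The converse holds in complex dimension at most three and fails in every higher dimension. These results extend the two main theorems of Bailey, Cavalcanti and van der Leer Dur\'an. Examples show that 2-convexity cannot be removed from either theorem.
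\end{abstract}

\tableofcontents

\section{Introduction}

When a geometric structure has a good model around every point, one may ask whether the model persists around a compact submanifold, and how much of the structure must be inspected in order to decide. In complex geometry the classical answer is due to Grauert \cite{Gr}: the neighbourhood of a hypersurface with negative normal bundle is determined by a finite jet. Without convexity even the infinite jet may not suffice, as Arnold showed \cite{Ar}.

In generalized complex geometry the model is a holomorphic Poisson structure, and a two-form which puts the structure in this form is called a \emph{holomorphic gauge}. Bailey proved that holomorphic gauges exist near points of complex type \cite{B1}, and that near a point of an even-dimensional brane they can be adapted to the brane \cite{B2}. For compact submanifolds, the strongest results we know of are those of Bailey, Cavalcanti and van der Leer Dur\'an \cite{BCD}. Their neighbourhood theorem gives a holomorphic gauge near a compact \emph{Abelian Poisson} brane $Y$, provided that the zero section of $NY$ has a neighbourhood $U$ which is 2-convex and 3-convex and has $H^{0,2}(U)=0$. It rests on a rigidity theorem for holomorphic Poisson manifolds with boundary, which has the same three hypotheses.

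Our aim is to decide which of these assumptions are needed. We introduce gauges that are holomorphic \emph{to order $k$} along a submanifold (Definition \ref{def:order}). A gauge of order zero amounts to a brane structure. A gauge of order one makes $NY$ a holomorphic vector bundle, and for Abelian Poisson branes order zero is enough for this. The following is contained in Theorem \ref{thm:nbhd}.

\begin{ithm}\label{i1}
Let $Y$ be a compact brane with a gauge of order $k\geq1$, or $k\geq 0$ if $Y$ is Abelian Poisson. Suppose that the zero section of $NY$ has a star-shaped 2-convex neighbourhood. Then only finitely many of the groups $H^2(Y,S^jN^*Y)$ are nonzero. If they vanish for all $j>k$, there is a holomorphic gauge near $Y$ which agrees with the given gauge to order $k$. If they do not, the conclusion fails for some brane with the same normal bundle.
\end{ithm}

Theorem \ref{thm:nbhd} also allows any 2-convex $U$ with $H^{0,2}(U)=0$, so it contains \cite[Theorem 5.3]{BCD}.

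Call a holomorphic Poisson structure \emph{rigid} if all generalized complex structures sufficiently $C^\infty$-close to it have a holomorphic gauge.

\begin{ithm}\label{i2}
Let $M$ be a compact complex manifold with boundary. If $M$ is 2-convex and $H^2(M;\R)\to H^{0,2}(M)$ is surjective, then every holomorphic Poisson structure on $M$ is rigid. The converse holds if $M$ is 3-convex, and in particular if $\dim_\C M\leq3$.
\end{ithm}

For empty boundary the first statement is \cite[Theorem 3.5]{BCD}. One might hope that the converse always holds, but Example \ref{ex:dim4} refutes this in each dimension $n\geq4$. We do not obtain a characterization of rigidity for manifolds that are neither 2-convex nor 3-convex.

One might also hope that the neighbourhood theorem is purely cohomological, with convexity needed only for its proof. This is false as well (Section \ref{sec:counter}).

\begin{ithm}\label{i3}
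There is a compact Abelian Poisson brane $Y$ whose normal disc bundle $U$ is 3-convex with $H^{0,2}(U)=0$, which has gauges of every finite order, and near which there is no holomorphic gauge.
\end{ithm}

As an application of Theorem \ref{i1}, every compact Poisson brane of complex codimension one and complex dimension at least three with positive normal bundle has a holomorphic neighbourhood (Corollary \ref{cor:codim1}).

We keep the strategy of \cite{B1,BCD}, namely rescaling followed by a Nash--Moser iteration, and we use the estimates of van der Leer Dur\'an \cite{D}. The new ingredients are in the linear step. The first is an approximate Hodge decomposition for non-integrable structures, which needs convexity in one degree only and allows the cohomology to jump. Hamilton's stability theorem for complex structures \cite{H1} is a precedent for using a single degree. The second is a way of solving the linearized equation while preserving a prescribed jet along $Y$.

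The paper is arranged in the following way. Section \ref{sec:gcg} introduces gauges of finite order, and Section \ref{sec:def} the deformation equations and obstruction classes. Section \ref{sec:hodge} contains the Hodge theory. In Section \ref{sec:main} we state the main theorems and give the counterexamples. Applications follow in Section \ref{sec:app} and the proofs in Section \ref{sec:proof}.

\section{Generalized complex geometry}\label{sec:gcg}

We fix notation, referring to \cite{Gu,BCD} for background, and then measure how close a gauge is to being holomorphic along a submanifold.

\subsection{Gauges}

Let $H$ be a closed three-form on $M$. We give $\T M=TM\oplus T^*M$ its natural pairing and the bracket
\[
\lb X+\xi,X'+\xi'\rb=[X,X']+\mathcal L_X\xi'-\iota_{X'}d\xi-\iota_{X'}\iota_XH .
\]
A generalized complex structure is an orthogonal complex structure
\[
\J=\begin{pmatrix}-A&P\\ \beta&A^*\end{pmatrix}
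\]
on $\T M$ whose $(+i)$-eigenbundle $L$ is involutive. A two-form $B$ acts by $e^B(X+\xi)=X+\xi+\iota_XB$. For real $B$, the structure $e^B\J e^{-B}$ is generalized complex for $H+dB$, and its components are
\begin{equation}\label{eq:B}
A+PB,\qquad P,\qquad \beta-BA-A^*B-BPB .
\end{equation}
We call $B$ a \emph{gauge} if $H+dB=0$. A gauge is \emph{holomorphic} if the third component in \eqref{eq:B} vanishes. In that case $I=A+PB$ is a complex structure and $\sigma=-\frac14(IP+iP)$ is a holomorphic Poisson structure.

\subsection{Branes and gauges of finite order}

Let $i\colon Y\to M$ be a compact submanifold. Identify a neighbourhood of $Y$ with one of the zero section in $NY$, and let $m_t$ be fibrewise multiplication by $t$. We say that a tensor $S$ lies in $F^k$ if $t^{-k}m_t^*S$ extends smoothly to $t=0$, and we denote the limit by $S_k$.

In coordinates $(y,x)$ with $Y=\{x=0\}$, give $x$ and $dx$ weight $1$ and $\del_x$ weight $-1$. Then $S\in F^k$ means that its Taylor series along $Y$ has only terms of weight at least $k$. The filtration is independent of the tubular neighbourhood. It is compatible with products, contractions and $d$. An endomorphism of $TM$ lies in $F^0$ exactly when it preserves $TY$, and then so does its inverse, if it has one.

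\begin{defn}\label{def:order}
A gauge defined near $Y$ has \emph{order $k\geq0$} if the components of the transformed structure satisfy
\[
A\in F^0,\qquad P\in F^{-1},\qquad\beta\in F^{k+1}.
\]
Two gauges \emph{agree to order $k$} if their difference lies in $F^{k+1}$.
\end{defn}

A gauge $B$ has order zero precisely when $\tau=e^{-B}(TY\oplus N^*Y)$ is $\J$-invariant, that is, when $(Y,\tau)$ is a \emph{brane}. Every brane arises in this way, because a primitive of $i^*H$ extends to a primitive of $H$ on a tubular neighbourhood. The brane is \emph{Poisson} if $\J N^*Y=N^*Y$. It is \emph{Abelian Poisson} in the sense of \cite{BCD} exactly when $P\in F^0$; see \cite[\S7.3]{BCD}. Throughout we put
\[
w=0\ \text{ if $Y$ is Abelian Poisson},\qquad w=1\ \text{ otherwise}.
\]
The next lemma uses the two rescalings of \cite{B1,BCD}.

\begin{lem}\label{lem:model}
Work in a gauge of order $k\geq w$. The tensors
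\[
m_t^*A,\qquad t^wm_t^*P,\qquad t^{-w}m_t^*\beta
\]
are the components of a generalized complex structure $\J_t$. As $t\to0$, it converges smoothly on compact subsets of $NY$ to a holomorphic Poisson structure $(I,\sigma)$. The complex structure $I$ makes $NY$ a holomorphic vector bundle, and it depends on the gauge only to order $w$.
\end{lem}

\begin{proof}
The structure $\J_t$ is the conjugate of $m_t^*\J$ by $X+\xi\mapsto X+t^{-w}\xi$. This map preserves the untwisted bracket and rescales the pairing. The limit has components $(A_0,P_{-w},0)$, so it is holomorphic Poisson with $I=A_0$. By \eqref{eq:B}, a two-form in $F^{w+1}$ does not change $A_0$.

The maps $m_t$ are $I$-holomorphic, and hence so is the projection $m_0$ to the complex submanifold $Y$. If $f_1,\dots,f_r$ are local holomorphic defining functions of $Y$, the limits of $t^{-1}m_t^*f_j$ are holomorphic and fibrewise linear. They give a local holomorphic trivialization.
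\end{proof}

For $w=0$ this is the holomorphic structure used in \cite{BCD}. For $w=1$ we need a gauge of order one, and its existence is an intrinsic property of the brane. Recall that $\ell=\tau_\C\cap L$ is a Lie algebroid over $Y$, whose bracket is computed by extending sections to $L$.

\begin{lem}\label{lem:first}
A brane is induced by a gauge of order one if and only if $\ell$ has a subalgebroid $D$ which the anchor maps isomorphically onto $T^{0,1}Y$, for some complex structure on $Y$. For a Poisson brane this says that
\[
0\to N^{*1,0}Y\to\ell\to T^{0,1}Y\to0
\]
splits as a sequence of Lie algebroids.
\end{lem}

\begin{proof}
Given $D$, the real part of $D\oplus\overline D$ is a complement to $N^*Y$ in $\tau$. We can arrange that this complement is $TY$ by adding $d\theta$ to a gauge of order zero, where $\theta\in\Omega^1(Y,N^*Y)$ is viewed as a fibrewise linear one-form. So it suffices to show that a gauge of order zero has order one if and only if $\J TY=TY$ and $D=TY_\C\cap L$ is a subalgebroid.

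Let $X,X'$ be vector fields tangent to $Y$. The condition $\J TY=TY$ says that $\beta X$ vanishes along $Y$, which is necessary for $\beta\in F^2$. Assume it. Then $c(X,X')=d(\beta(X,X'))|_Y$ is an $N^*Y$-valued two-form on $Y$, and $\beta\in F^2$ if and only if $c=0$. Since $\beta A=A^*\beta$, the real form $c$ has no $(1,1)$-part. Finally, if $X,X'$ restrict to sections of $D$, the bracket of $\frac12(1-i\J)X$ and $\frac12(1-i\J)X'$ equals $[X,X']-\frac i2c(X,X')$ along $Y$.
\end{proof}

\section{Deformation theory of generalized complex structures}\label{sec:def}

We write $|\cdot|_p$ for $C^p$-norms and $\|\cdot\|_p$ for $L^2$-Sobolev norms, with $\|\cdot\|=\|\cdot\|_0$. On a compact manifold with boundary, forms are smooth up to the boundary unless we say otherwise, and $H^{0,q}$ is the Dolbeault cohomology of such forms.

\subsection{Deformations of holomorphic Poisson structures}

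Let $(M,I,\sigma)$ be a compact holomorphic Poisson manifold with boundary, of complex dimension $n$, with $H=0$. The eigenbundle of a nearby structure has the form
\begin{equation}\label{eq:L}
L=\{X+\mu X+\rho\zeta+\zeta-\mu^*\zeta+\iota_X\vp\ :\ X\in T^{0,1},\ \zeta\in T^{*1,0}\},
\end{equation}
where $\rho$ is a $(2,0)$-bivector, $\mu\in\Omega^{0,1}(T^{1,0})$ and $\vp\in\Omega^{0,2}$. We put $\ve=(\ve_1,\ve_2,\ve_3)=(\rho-\sigma,\mu,\vp)$. The structure is holomorphic Poisson exactly when $L\cap TM_\C$ has rank $n$, that is, when $\vp=0$.

Let $D_\mu=\{X+\mu X\}\cong T^{0,1}$, and let $r_\mu\colon\Omega^q_\C\to\Omega^{0,q}$ be restriction to $D_\mu$. On $(0,q)$-forms put $\db_\mu=r_\mu d$. This is the operator $\db_{\ve_2}$ of \cite{BCD}. For small $B$, the parameter $e^B\cdot\ve$ of $e^BL$ is a smooth pointwise function of $(\ve,B)$.

\begin{lem}\label{lem:mc}
Let $\ve$ be integrable and $C^0$-small. Then $\db_\mu\vp=0$. For all forms $\omega$, all $(0,q)$-forms $\alpha$ and all small two-forms $B$,
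\begin{gather}
|r_\mu d\omega-\db_\mu r_\mu\omega|_0\leq C|\vp|_1|\omega|_0,\qquad|\db_\mu^2\alpha|_0\leq C|\vp|_1|\alpha|_1,\label{eq:nij}\\
|(e^B\cdot\ve)_3-\vp-r_\mu B|_0\leq C|B|_0^2.\label{eq:act}
\end{gather}
\end{lem}

\begin{proof}
Let $Z,Z'$ be sections of $D_\mu$. The bracket of $e^\vp Z$ and $e^\vp Z'$ lies in $L$, so
$[Z,Z']+\iota_{Z'}\iota_Zd\vp\in e^{-\vp}L$.
By \eqref{eq:L}, the form $\iota_{Z'}\iota_Zd\vp$ annihilates $D_\mu$, which means that $\db_\mu\vp=0$. Moreover
\begin{equation}\label{eq:bracket}
[Z,Z']\equiv\rho\big((\iota_{Z'}\iota_Zd\vp)^{1,0}\big)\mod D_\mu .
\end{equation}
The form $\omega-r_\mu\omega$ vanishes on $D_\mu$. Cartan's formula for its differential and \eqref{eq:bracket} give the first estimate in \eqref{eq:nij}. The second is the case $\omega=d\alpha$.

Let $\mu',\vp'$ be the components of $e^B\cdot\ve$. Looking at the elements of $e^BL$ with no $T^{*1,0}$-part, we find
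\[
\mu'X=\mu X-\rho\big((\iota_{X+\mu'X}B)^{1,0}\big),\qquad\vp'(X,X')=\vp(X,X')+B(X+\mu'X,X'+\mu X').
\]
This gives \eqref{eq:act}.
\end{proof}

\begin{ex}[{cf.\ \cite[\S5.3]{BCD}}]\label{ex:twist}
Let $L_I=T^{0,1}\oplus T^{*1,0}$ and let $\vp$ be a $\db$-closed $(0,2)$-form. Then $e^\vp L_I$ is generalized complex, with $A=I$, $P=0$ and $\beta=2i(\vp-\bar\vp)$. Its holomorphic gauges are the closed real forms $B$ with $B^{0,2}=-\vp$.
\end{ex}

\subsection{Obstructions along a brane}\label{sec:obs}

Now let $(I,\sigma)$ be the structure on $NY$ given by Lemma \ref{lem:model}, and let $U$ be a compact neighbourhood of the zero section with smooth boundary.

Let $\Omega^{0,q}_j$ be the space of $(0,q)$-forms on $NY$ with $m_t^*\omega=t^j\omega$ for $t>0$. In holomorphic fibre coordinates $x$, these are the polynomials of degree $j$ in $x,\bar x,d\bar x$. They are the sections of a vector bundle over $Y$. The complex $(\Omega_j^{0,\bullet},\db)$ is elliptic on $Y$, since its symbol at $\eta$ is $\eta^{0,1}\wedge$. The anticommutator of $\db$ with contraction by $\sum\bar x\del_{\bar x}$ is multiplication by the degree in $(\bar x,d\bar x)$. Hence
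\[
H^q(\Omega_j^{0,\bullet})=H^q(Y,S^jN^*Y).
\]
Fix $k$ and put $\cP^q=\bigoplus_{j\leq k}\Omega_j^{0,q}$. Taylor expansion along $Y$ gives a projection $\cT\colon\Omega^{0,q}(U)\to\cP^q$ with kernel $F^{k+1}$. It commutes with $\db$ and satisfies $|\cT\omega|_p\leq C_p|\omega|_{p+k}$. We use the same symbol for the Taylor projection on real forms. Since $k$ is arbitrary, we get an inclusion
\begin{equation}\label{eq:incl}
\bigoplus_{j\geq0}H^2(Y,S^jN^*Y)\subset H^{0,2}(U).
\end{equation}

\begin{lem}\label{lem:filt}
Let $k\geq w$, and consider a $C^0$-small deformation of $(I,\sigma)$ on $U$ with
\begin{equation}\label{eq:class}
A-I\in F^1,\qquad P\in F^{-w},\qquad\beta\in F^{k+1}.
\end{equation}
Then $\mu\in F^1$, $\vp\in F^{k+1}$ and $\beta_{k+1}=2i(\vp_{k+1}-\bar\vp_{k+1})$. The conditions \eqref{eq:class} are preserved by two-forms in $F^{k+1}$.
\end{lem}

\begin{proof}
Put $A'=A-I$. The vector $X+\mu X+\iota_X\vp$ is a $(+i)$-eigenvector, so as maps on $T^{0,1}$ we have
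\[
\vp=(2i-A'^*)^{-1}\beta(1+\mu),\qquad 2i\mu=P\vp-A'(1+\mu).
\]
Thus $\mu=(2i-E)^{-1}E|_{T^{0,1}}$, where $E=P(2i-A'^*)^{-1}\beta-A'$ is small and lies in $F^1$. So $\mu\in F^1$, and the first equation gives the claims on $\vp$. The last statement follows from \eqref{eq:B}.
\end{proof}

\begin{prop}\label{prop:obs}
For a gauge of order $k\geq w$, the form $\beta_{k+1}^{0,2}$ defines a class in $H^2(Y,S^{k+1}N^*Y)$. This class vanishes if and only if the gauge agrees to order $k$ with a gauge of order $k+1$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:filt} to $\J_t$ for small $t$; this only rescales $\beta_{k+1}$. We see that $\beta_{k+1}$ is determined by its $(0,2)$-part. The leading term of $\db_\mu\vp=0$ shows that this part is $\db$-closed.

By \eqref{eq:B}, a closed form $B\in F^{k+1}$ changes it by $2iB_{k+1}^{0,2}$. A closed homogeneous form of positive degree has a homogeneous primitive, so this change is exact in $\Omega_{k+1}^{0,\bullet}$. Every exact change is realized by a form $B=d(\alpha+\bar\alpha)$.
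\end{proof}

\section{Hodge theory on complex manifolds with boundary}\label{sec:hodge}

Following \cite{BCD}, a compact complex $n$-manifold $M$ is \emph{$q$-convex} if at each boundary point the Levi form has at least $n-q$ positive or at least $q+1$ negative eigenvalues. This is condition $Z(q)$ of \cite{FK}. It always holds for $q\geq n$.

\subsection{Uniform estimates}

Fix a Hermitian metric, and let $\db_\mu^*$ be the formal adjoint of $\db_\mu$. Let $\square_\mu$ be the self-adjoint Neumann realization of $\db_\mu\db_\mu^*+\db_\mu^*\db_\mu$. A smooth form $u$ is in its domain when $u$ and $\db_\mu u$ are annihilated along $\del M$ by the symbol of $\db_\mu^*$ in the conormal direction.

From now on, \emph{small} means lying in a suitable $C^\infty$-neighbourhood of zero, and $o(1)$ refers to $\mu\to0$ in $C^\infty$. The letter $b$ denotes an integer independent of $p$, which we increase finitely many times, and $C_p(\cdot)$ denotes an increasing function.

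\begin{thm}[{\cite{D}; see \cite[Theorem 4.11 and \S7.1]{BCD}}]\label{thm:D}
Let $M$ be $q$-convex and $\mu$ small. On $(0,q)$-forms, $\square_\mu$ has closed range and a finite-dimensional kernel consisting of smooth forms. Its inverse on the complement of the kernel, the Neumann operator, is bounded from $L^2_p$ to $L^2_{p+1}$ for every $p\geq 0$. For smooth $u$ in the domain and all $p\geq 0$,
\begin{equation}\label{eq:apriori}
\|u\|_{p+1}\leq C_p(|\mu|_{\hp+b})\Big(\|\square_\mu u\|_p+\|u\|+|\mu|_{p+b}\big(\|\square_\mu u\|_{\hp+1}+\|u\|_1\big)\Big).
\end{equation}
\end{thm}

In particular, for 2-convex $M$ the group $H^{0,2}(M)$ is isomorphic to the finite-dimensional space $\cH=\ker\square_0$. Let $\pi$ be the orthogonal projection onto $\cH$.

Adapting the terminology of \cite{B1,BCD}, we call a family of real-linear operators $R_\mu$ \emph{Leibniz bounded} if, for all small $\mu$ and all $p$,
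\[
|R_\mu u|_p\leq C_p(|\mu|_{\hp+b})\big(|u|_{p+b}+|\mu|_{p+b}|u|_{\hp+b}\big).
\]
Such families are closed under sums and composition. They include fixed operators that lose finitely many derivatives. By the estimates for products and compositions in \cite{H2}, they also include differential operators whose coefficients are smooth functions of a finite jet of $\mu$.

\subsection{An approximate Hodge decomposition}

The kernel of $\square_\mu$ can jump, so we replace it by the span of the eigenforms with small eigenvalue.

\begin{prop}\label{prop:hodge}
Let $M$ be 2-convex. For small $\mu$ there are a finite-dimensional space $\cE_\mu\subset\Omega^{0,2}$, with orthogonal projection $\Pi_\mu$, and an operator $K_\mu\colon\Omega^{0,2}\to\Omega^{0,1}$, such that:
\begin{enumerate}
\item[i)] $\Pi_\mu$ and $K_\mu$ are Leibniz bounded;
\item[ii)] for each $p$ we have $|h-\pi h|_p\leq o(1)\|h\|$ for $h\in\cE_\mu$;
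\item[iii)] if $\mu$ and $\vp$ are components of a small integrable $\ve$, then for all $\omega\in\Omega^{0,2}$,
\[
\|\omega-\db_\mu K_\mu\omega-\Pi_\mu\omega\|^2\leq C|\omega|_b\big(\|\db_\mu\omega\|+|\vp|_1|\omega|_b\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
The Neumann operator is compact, so $\square_\mu$ has discrete spectrum. Iterating its regularity shows that solutions of $(\square_\mu-\lambda)u=f$ with $f$ smooth are smooth. Integration by parts then shows that the spectrum is nonnegative. For $0\leq\lambda\leq1$ we have
\begin{equation}\label{eq:res}
\|u\|_{p+1}\leq C_p(|\mu|_{\hp+b})\Big(\|f\|_{p+1}+\|u\|+|\mu|_{p+b}\big(\|f\|_{\hp+1}+\|u\|\big)\Big).
\end{equation}
For $p=0$ this follows from \eqref{eq:apriori} by absorbing the term $|\mu|_b\|u\|_1$. For $p\geq1$ it follows from \eqref{eq:apriori} and the cases $p-1$ and $\hp$.

Choose $\lambda_0\in(0,\frac12)$ such that $\square_0$ has no eigenvalue in $(0,2\lambda_0]$. Let $\cE_\mu$ be the span of the eigenforms of $\square_\mu$ with eigenvalue at most $2\lambda_0$. By \eqref{eq:res}, the unit eigenforms in $\cE_\mu$ are uniformly bounded in $L^2_1$. So $\dim\cE_\mu$ is bounded, by Rellich's lemma.

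Suppose that $\mu_i\to0$ and that $e_i\in\cE_{\mu_i}$ are unit eigenforms. By \eqref{eq:res}, a subsequence converges in $C^\infty$. The limit satisfies the boundary conditions for $\mu=0$, so it is an eigenform of $\square_0$, necessarily with eigenvalue $0$. This proves ii). It also shows that for small $\mu$ there is no eigenvalue in $(\lambda_0,2\lambda_0]$.

Let $u\perp\cE_\mu$ be the solution of $\square_\mu u=\omega-\Pi_\mu\omega$, and set $K_\mu\omega=\db_\mu^*u$. Since $\|u\|\leq\|\omega\|/\lambda_0$, part i) follows from \eqref{eq:res} and the Sobolev inequality.

For iii) we drop the subscript $\mu$. If $f,f'$ are smooth and in the domain, the boundary condition on $\db f'$ gives
\begin{equation}\label{eq:parts}
(\db\square f,\db f')=(\db^*\db f,\db^*\db f')+(\db^2\db^*f,\db f').
\end{equation}
Exchanging $f$ and $f'$ and using \eqref{eq:nij}, we get
\begin{equation}\label{eq:sym}
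|(\db\square f,\db f')-(\db f,\db\square f')|\leq C|\vp|_1|f|_2|f'|_2 .
\end{equation}
Let $e\in\cE$ be a unit eigenform with eigenvalue $\lambda$. By the spectral gap and \eqref{eq:res}, we can write $u=(\square-\lambda)f$ with $|f|_2\leq C|\omega|_b$. Then \eqref{eq:sym} with $f'=e$ gives $|(\db u,\db e)|\leq C|\vp|_1|\omega|_b$. Summing over an eigenbasis of $\cE$,
\[
|(\db\Pi\omega,\db u)|\leq C|\vp|_1|\omega|_b^2 .
\]
The form to be estimated in iii) is $\db^*\db u$. By \eqref{eq:parts},
\[
\|\db^*\db u\|^2=(\db\omega,\db u)-(\db\Pi\omega,\db u)-(\db^2\db^*u,\db u),
\]
and each term has the required bound.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Statement of the main theorems}

\begin{thm}\label{thm:rigid}
Let $(M,I)$ be a compact complex manifold with boundary. Consider the following statements.
\begin{enumerate}
\item[a)] $M$ is 2-convex and $H^2(M;\R)\to H^{0,2}(M)$ is surjective.
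\item[b)] Every holomorphic Poisson structure $(I,\sigma)$ is rigid.
\item[c)] The structure $(I,0)$ is rigid.
\end{enumerate}
Then a) implies b), and for any given $p$ the holomorphic gauge can be taken arbitrarily $C^p$-small if the deformation is small enough. If $M$ is 3-convex, the three statements are equivalent.
\end{thm}

For example, the convex domain $\{|z_1|^2+|z_2|^4+|z_3|^4\leq1\}\subset\C^3$ is 3-convex and has $H^{0,2}=0$ by \cite{K}. Its Levi form vanishes at $(1,0,0)$, so $(I,0)$ is not rigid.

\begin{defn}\label{def:convex}
A holomorphic vector bundle over a compact complex manifold is \emph{2-convex} if its zero section has a compact 2-convex neighbourhood $U$ for which \eqref{eq:incl} is an equality.
\end{defn}

Equality is trivial if $H^{0,2}(U)=0$. By the next lemma it also holds for every 2-convex disc bundle. We do not know whether it can be omitted from the hypotheses of Theorem \ref{thm:nbhd} for other neighbourhoods.

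\begin{lem}\label{lem:star}
If $U$ is 2-convex and star-shaped, meaning that $m_t(U)\subset U$ for $0\leq t\leq1$, then \eqref{eq:incl} is an equality.
\end{lem}

\begin{proof}
The maps $m_t^*$, $0<t\leq1$, form a continuous semigroup on the finite-dimensional space $H^{0,2}(U)$. So $m_t^*=t^R$ for an endomorphism $R$, and $|c|\leq t^{-|R|}|m_t^*c|$ for every class $c$. If $c$ has a representative in $F^{k+1}$, then $m_t^*c=O(t^{k+1})$, so $c=0$ when $k+1>|R|$. For such $k$, every closed form $\omega$ is cohomologous to $\cT\omega$.
\end{proof}

\begin{thm}\label{thm:nbhd}
Let $Y$ be a compact submanifold of a generalized complex manifold $(M,H,\J)$, and let $B$ be a gauge of order $k\geq w$ along $Y$. Suppose that the holomorphic bundle $NY$ is 2-convex. Then there is a least integer $k_0\geq0$ such that $H^2(Y,S^jN^*Y)=0$ for all $j>k_0$, and the following hold.
\begin{enumerate}
\item[i)] If $k\geq k_0$, there is a one-form $\xi\in F^{k+1}$ such that $B+d\xi$ is a holomorphic gauge near $Y$.
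\item[ii)] If $k<k_0$, there is a generalized complex structure on $NY$ with a gauge of order $k$ along $Y$ inducing the same holomorphic bundle, but with no holomorphic gauge near $Y$.
\end{enumerate}
\end{thm}

In i), $Y$ is a complex coisotropic submanifold for the resulting holomorphic Poisson structure. Thus a gauge of order $w$ with 2-convex normal bundle extends to a holomorphic gauge if and only if it extends to order $\max(k_0,w)$. By Proposition \ref{prop:obs}, this is governed by finitely many obstructions, each lying in a finite-dimensional space.

\subsection{The neighbourhood theorem fails without 2-convexity}\label{sec:counter}

The examples of Arnold \cite{Ar} are based on small divisors; see also \cite{Ko} for the formal principle for line bundles. Here small divisors must be avoided in order to have $H^{0,2}(U)=0$, and the divergence comes from a resonance.

\begin{proof}[Proof of Theorem \ref{i3}]
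Let $Z=\C^2\times T\mathbb P^1$, with points $(x,y,v\del_\zeta)$. Let $S^1$ act on $Z$ by $s\cdot(x,y,v)=(sx,s^2y,sv)$. Let $\Z^2\subset\C\times S^1$ be generated by $(1,e^{2\pi i\sqrt2})$ and $(i,1)$. Then $N=(\C\times Z)/\Z^2$ is a rank three holomorphic bundle over $Y=\C/\Z[i]\times\mathbb P^1$. We write $z$ for the coordinate on $\C$ and $U$ for the unit disc bundle $|x|^2+|y|^2+|v\del_\zeta|^2\leq1$. The fibres give two positive Levi eigenvalues and $n=5$, so $U$ is 3-convex.

\emph{The group $H^{0,2}(U)$ vanishes.} The torus $G=(\C\times S^1)/\Z^2$ acts holomorphically on $U$. Its characters are indexed by $(a,a',l)\in\Z^3$. On the corresponding Fourier component, the operator $\mathcal L_{\del_{\bar z}}=\db\iota_{\del_{\bar z}}+\iota_{\del_{\bar z}}\db$ is multiplication by $\pi i(a-l\sqrt2+ia')$. For nontrivial characters this number has modulus at least $c/(1+|l|)$. So $\mathcal L_{\del_{\bar z}}$ is invertible on smooth forms with zero average, and every $\db$-closed form is cohomologous to a $G$-invariant one, say $\omega$.

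Let $R=x\del_x+2y\del_y+v\del_v$. Invariance gives $\mathcal L_{R+\bar R}\omega=2\db\iota_{\bar R}\omega$. Integrating along $(tx,t^2y,tv)$, $0\leq t\leq1$, shows that $\omega$ is cohomologous to a form pulled back from $Y$. But $H^{0,2}(Y)=0$.

\emph{The brane.} Let $I'$ be the complex structure on $N$ whose $(0,1)$-vectors are spanned by $T^{0,1}Z$ and $\del_{\bar z}+x^2\del_y$. It is well defined and integrable, because $x^2\del_y$ is holomorphic and $S^1$-invariant. The projection to $Y$ is $I'$-holomorphic, and $I'-I\in F^1$.

Let $c_m\in(0,1)$ be the fractional part of $-(2m+1)\sqrt2$, and put $e_m(z)=e^{2\pi ic_m\operatorname{Re}z}$. Fix a two-form $g\,d\zeta\wedge d\bar\zeta$ of integral one on $\mathbb P^1$. On $\{|y|<1\}$ define
\[
f=\sum_{m\geq0}e_m(z)y^m,\qquad\vp=f\,v\,g\,d\bar z\wedge d\bar\zeta .
\]
The form $\vp$ is $\Z^2$-invariant, is $\db$-closed for $I'$, and vanishes along $Y$. So $Y$ is an Abelian Poisson brane for $e^\vp L_{I'}$, with holomorphic normal bundle $N$. By \eqref{eq:incl} and Proposition \ref{prop:obs}, it has gauges of all orders.

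\emph{There is no holomorphic gauge.} Suppose there is one near $Y$. A closed two-form on a disc bundle is cohomologous to a pullback from $Y$, and $H^{0,2}(Y)=0$. By Example \ref{ex:twist}, it follows that $\vp=\db_{I'}\alpha$ near $Y$.

The restriction of $\alpha$ to each fibre is $\db$-closed. By the Dolbeault lemma with parameters and a partition of unity on $Y$, we may subtract an exact form and assume that these restrictions vanish. Then $\alpha=\alpha_1d\bar z+\alpha_2d\bar\zeta$, the $\alpha_j$ are holomorphic in $(x,y,v)$, and
\[
(\del_{\bar z}+x^2\del_y)\alpha_2-\del_{\bar\zeta}\alpha_1=fvg .
\]
The function $u=\int_{\mathbb P^1}\del_v\alpha_2|_{v=0}\,d\zeta\wedge d\bar\zeta$ is holomorphic and bounded on a polydisc in $(x,y)$, uniformly in $z$. It satisfies $(\del_{\bar z}+x^2\del_y)u=f$.

Fix $m$. The coefficient of $x^{2j}y^{m-j}$ in $u$, divided by $e_m$, is doubly periodic in $z$. Let $u_j$ be its mean. The equation gives
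\[
\pi ic_mu_0=1,\qquad \pi ic_mu_j=-(m-j+1)u_{j-1}\quad(1\leq j\leq m).
\]
Hence $|u_m|\geq m!/\pi^{m+1}$. For large $m$ this contradicts Cauchy's estimates.
\end{proof}

\subsection{Rigidity without 2-convexity}

The converse in Theorem \ref{thm:rigid} does need an assumption in higher dimensions. We use Hamilton's theorem \cite{H1}: if $M\subset X$ is a compact 1-convex domain with $H^{0,1}(M,TX)=0$, then every complex structure on $M$ close enough to the given one is induced by an embedding $M\to X$ close to the inclusion.

\begin{ex}\label{ex:dim4}
Let $X$ be a compact smooth ball quotient of dimension $n\geq4$. It is K\"ahler, $H^1(X,TX)=0$ by \cite{CV}, and $H^0(X,\Lambda^2TX)=0$ by Bochner's theorem. In a suitably rescaled chart let $\Omega=\{r<0\}$, where
\[
r=|z_1|^2+|z_2|^2+|z_3|^2+\sum_{j>3}|z_j|^4-1,
\]
and let $\Omega_0\supset\overline\Omega$ be a round ball. Then $M_0=X\setminus\Omega_0$ is 1-convex and 2-convex. The domain $M=X\setminus\Omega$ is 1-convex, but it is not 2-convex at $(1,0,\dots,0)$. By Hartogs' theorem its only holomorphic Poisson structure is zero. We claim that this structure is rigid.

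Let $\Omega'$ be $\Omega_0$, $\Omega$ or a small perturbation of $\Omega$, and let $q\in\{1,2\}$. We first show that a closed $(0,q)$-form on $M'=X\setminus\Omega'$, scalar or $TX$-valued, extends to a closed $L^2$-form on $X$. The argument is the Carleman method of \cite{AV,Ho}. Let $f$ be $\db$ of a smooth extension, so $f$ is supported in $\overline{\Omega'}$. Since $q+1<n$, it has a compactly supported primitive on $\C^n$. Write $\Omega'=\{r'<0\}$, where at every point of $\C^n$ any $n-q$ eigenvalues of the complex Hessian of $r'$ have sum at least $\frac12$. Let $\chi$ be smooth and convex, zero on $(-\infty,0]$ and positive elsewhere. The functions $\phi_t=r'+t\chi(r')$, $t\geq 0$, satisfy the same Hessian bound. By the Bochner--Kodaira inequality, the primitive $u_t$ of $f$ of least norm for the weight $e^{\phi_t}$ satisfies
\[
\int|u_t|^2e^{\phi_t}\leq C\int|f|^2e^{r'} .
\]
A weak limit as $t\to\infty$ is a primitive supported in $\overline{\Omega'}$. Subtracting it gives the closed extension.

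For $q=1$, the Hodge theory of \cite{FK} now gives $H^{0,1}(M',TX)=0$. So Hamilton's theorem applies to $M$ and $M_0$.

For $q=2$, a closed form on $M'$ equals $h+\db\alpha$, with $h$ harmonic on $X$ and $\alpha\in L^2$. Take $\alpha$ orthogonal to $\ker\db$. Choose a smooth $\alpha'$ vanishing on $\del M'$ such that $\db(\alpha-\alpha')$ has no normal component there. Then $\alpha-\alpha'$ lies in the domain of $\square_0$ and has smooth image, so $\alpha$ is smooth by 1-convexity. Since $h+\bar h$ is closed, the map $H^2(M';\R)\to H^{0,2}(M')$ is onto.

Now let $\J$ be a small deformation of $(I,0)$ on $M$. By Theorem \ref{thm:rigid}, it has a small holomorphic gauge on $M_0$. By the theorems of Hamilton and Hartogs, the resulting bivector extends to $X$, so $P=0$ on $M_0$. Near any interior zero, $P$ is the imaginary part of a holomorphic bivector \cite{B1}. Hence $P=0$ on all of $M$, and so $\rho=0$. By \eqref{eq:bracket}, $D_\mu$ defines a complex structure $I'$, and $\J$ has the form of Example \ref{ex:twist} for $I'$. Hamilton's theorem identifies $(M,I')$ with some $M'$. The surjectivity just proved gives a holomorphic gauge.
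\end{ex}

\section{Applications}\label{sec:app}

\subsection{Cohomological criteria}

Taking $k=0$ and $k=1$ in Theorem \ref{thm:nbhd} gives the exact replacement for the hypothesis $H^{0,2}(U)=0$.

\begin{cor}\label{cor:crit}
Let $N\to Y$ be a 2-convex holomorphic vector bundle.
\begin{enumerate}
\item[i)] All Abelian Poisson branes with normal bundle $N$ have a holomorphic gauge nearby if and only if $H^2(Y,S^jN^*)=0$ for $j\geq1$.
\item[ii)] All branes with a gauge of order one inducing $N$ have a holomorphic gauge nearby if and only if $H^2(Y,S^jN^*)=0$ for $j\geq2$.
\end{enumerate}
\end{cor}

The first-order condition in ii) is the one in Lemma \ref{lem:first}. It is necessary for the existence of a holomorphic gauge inducing the given brane. For a point of complex type it is automatic, so ii) includes Bailey's theorem \cite{B1}, which needs a separate argument in \cite{BCD}.

The Levi form of a unit disc bundle is positive along the fibres and is minus the curvature in horizontal directions. Hence Griffiths negative bundles are 2-convex, and so are Griffiths positive bundles over a base of dimension at least three. Theorem \ref{thm:nbhd} applies to all of these.

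\subsection{Branes of codimension one}

A Poisson brane of complex codimension one is always Abelian, and classical vanishing theorems apply to its normal bundle.

\begin{cor}\label{cor:codim1}
Let $Y$ be a compact connected Poisson brane of complex dimension $m$ and complex codimension one. There is a holomorphic gauge near $Y$ in each of the following cases.
\begin{enumerate}
\item[i)] $NY$ is positive and $m\geq3$.
\item[ii)] $NY$ is negative and $H^2(Y,NY^{-j})=0$ for $j\geq1$. The vanishing holds if $K_Y^{-1}$ is nef.
\item[iii)] $Y$ is a K\"ahler surface and $\deg NY<\min(0,-\deg K_Y)$ for some K\"ahler class.
\end{enumerate}
\end{cor}

\begin{proof}
Cases i) and ii) follow from Corollary \ref{cor:crit} and Kodaira vanishing. In case iii), a metric on $NY$ with harmonic curvature has constant negative mean curvature. So the Levi form of its disc bundle has a positive eigenvalue everywhere, and $NY$ is 2-convex. For $j\geq1$, the group $H^2(Y,NY^{-j})$ is dual to $H^0(Y,K_Y\otimes NY^j)$, which vanishes because the degree is negative.
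\end{proof}

Case ii) improves \cite[Theorem 5.6]{BCD}, which asks for the vanishing of both $H^1$ and $H^2$ for all $j\geq0$. For $m=2$, case i) fails for every positive line bundle $N$. Indeed $H^2(Y,N^{-j})\neq0$ for large $j$, and the proof of Theorem \ref{thm:nbhd} ii) does not use convexity.

\section{Proof of the main results}\label{sec:proof}

We treat two situations together.

\emph{Case I.} The manifold $(M,I)$ satisfies a) of Theorem \ref{thm:rigid}, and $\sigma$ is any holomorphic Poisson structure. Choose a real vector space $V$ of closed real two-forms which $B\mapsto B^{0,2}$ maps isomorphically onto $\cH$. This is possible by surjectivity, after correcting representatives by forms $d(\alpha+\bar\alpha)$. Put $\cX=V\oplus\Omega^1(M)$.

\emph{Case II.} The manifold is a 2-convex neighbourhood $U\subset NY$ as in Section \ref{sec:obs}, $k\geq w$, and $\cT\colon H^{0,2}(U)\to H^2(\cP)$ is injective. We consider only deformations satisfying \eqref{eq:class}. Put $V=0$, and let $\cX$ be the space of real one-forms in $F^{k+1}$.

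For $x=(B_0,\xi)\in\cX$ we set $|x|_p=|B_0|_0+|\xi|_{p+1}$ and $x\cdot\ve=e^{B_0+d\xi}\cdot\ve$. This action preserves integrability. In Case II it also preserves \eqref{eq:class}.

\subsection{The iterative step}

\begin{prop}\label{prop:step}
In both cases there are $b$ and $c>0$ with the following property. For every integrable $\ve$ with $|\ve|_b\leq c$ there is $v\in\cX$ such that, for all $p$,
\[
|v|_0\leq C|\vp|_b,\qquad|(v\cdot\ve)_3|_0\leq C|\vp|_b^{5/4},\qquad|v|_p\leq C_p(|\ve|_{\hp+b})(1+|\ve|_{p+b}).
\]
\end{prop}

\begin{proof}
It suffices to produce $B_0\in V$ and $\alpha\in\Omega^{0,1}$ from $\vp$ by Leibniz bounded operators, with $\alpha\in F^{k+1}$ in Case II, such that
\begin{equation}\label{eq:goal}
|\vp+r_\mu B_0-\db_\mu\alpha|_0\leq C|\vp|_b^{5/4}.
\end{equation}
Indeed, the real form $\xi=-(1+\mu^*+\bar\mu^*)^{-1}(\alpha+\bar\alpha)$ satisfies $r_\mu\xi=-\alpha$, and in Case II it lies in $F^{k+1}$. Then $v=(B_0,\xi)$ has the required properties, by \eqref{eq:nij} and \eqref{eq:act}.

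We shall use the following remark. Suppose that $\psi$ is obtained from $\vp$ by a Leibniz bounded operator and that $\|\psi\|\leq C|\vp|_b^{3/2}$. Then for any fixed $s$, after increasing $b$,
\begin{equation}\label{eq:interp}
|\psi|_s\leq C\|\psi\|_{s+n+1}\leq C\|\psi\|^{1/2}\|\psi\|_{2(s+n+1)}^{1/2}\leq C|\vp|_b^{5/4}.
\end{equation}

\emph{Case I.} For $h\in\cE_\mu$, let $B(h)\in V$ be the form with $B(h)^{0,2}=\pi h$. By Proposition \ref{prop:hodge} ii), the map $h\mapsto\Pi_\mu r_\mu B(h)$ is within $o(1)$ of the identity of $\cE_\mu$. Inverting it gives $B_0\in V$ with $|B_0|_0\leq C\|\vp\|$ such that $\omega=\vp+r_\mu B_0$ satisfies $\Pi_\mu\omega=0$. Lemma \ref{lem:mc} gives $\|\db_\mu\omega\|\leq C|\vp|_1^2$. Put $\alpha=K_\mu\omega$. Then \eqref{eq:goal} follows from Proposition \ref{prop:hodge} iii) and \eqref{eq:interp}.

\emph{Case II.} Here $\mu\in F^1$ and $\cT\vp=0$, by Lemma \ref{lem:filt}. We first find an approximate primitive of $\vp$, modulo $\cE_\mu$, whose Taylor polynomial is orthogonal to the closed forms. We then show that both this polynomial and the component in $\cE_\mu$ are negligible.

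On $\cP$ write $\cT\db_\mu=\db+\nu$. The operator $\nu$ is a first-order differential operator on $Y$, with coefficients linear in a finite jet of $\mu$. It strictly raises the homogeneous degree.

Apply Hodge theory on the closed manifold $Y$ to each of the elliptic complexes $\Omega_j^{0,\bullet}$, $j\leq k$. Let $W\subset\cP^1$ be the harmonic space, with projection $\pi_W$. Let $g\colon\cP^1\to\cP^0$ be the Green operator followed by the adjoint of $\db$. Then $g$ preserves the homogeneous degree, $gW=0$ and $g\db g=g$. An element $a\in\cP^1$ is orthogonal to $\ker\db$ exactly when $ga=0$ and $\pi_Wa=0$.

Since $\nu g$ is nilpotent, $g_\mu=g(1+\nu g)^{-1}$ is a finite sum and is Leibniz bounded. It satisfies $g(\db+\nu)g_\mu=g$. Therefore the Leibniz bounded operator
\[
K'_\mu=(1-\db_\mu g_\mu\cT)K_\mu
\]
satisfies $g\cT K'_\mu=0$. For $\alpha_0\in W$ put
\[
\omega=\vp-\db_\mu\alpha_0,\qquad\alpha'=\alpha_0+K'_\mu\omega,\qquad a=\cT\alpha' .
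\]
Then $ga=0$. The equation $\pi_Wa=0$ reads
\[
(1-\pi_W\cT K'_\mu\db_\mu)\alpha_0=-\pi_W\cT K'_\mu\vp .
\]
As $\db W=0$, the operator on the left is within $o(1)$ of the identity of the finite-dimensional space $W$. So there is a unique solution $\alpha_0$, of size at most $C|\vp|_b$. With this choice, $a\perp\ker\db$.

Let $h=\Pi_\mu\omega$, and define $\psi$ by
\begin{equation}\label{eq:dec}
\vp=\db_\mu\alpha'+h+\psi .
\end{equation}
Explicitly, $\psi=(\omega-\db_\mu K_\mu\omega-\Pi_\mu\omega)+\db_\mu^2g_\mu\cT K_\mu\omega$. Lemma \ref{lem:mc} bounds both the last term and $\db_\mu\omega=-\db_\mu^2\alpha_0$ by $C|\vp|_b^2$. So $\|\psi\|\leq C|\vp|_b^{3/2}$ by Proposition \ref{prop:hodge} iii), and \eqref{eq:interp} applies to $\psi$.

Put $s=n+1$. The cohomology class of $\db a+\cT\pi h$ in $H^2(\cP)$ controls $\pi h$, because $\cT$ is injective on $H^{0,2}(U)\cong\cH$. Ellipticity on $Y$ gives $\|a\|_{s+1}\leq C\|\db a\|_s$. Together these show that
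\[
\|a\|_{s+1}+\|\pi h\|\leq C\|\db a+\cT\pi h\|_s .
\]
Now apply $\cT$ to \eqref{eq:dec}. Since $\db_\mu$ preserves $F^{k+1}$, we get
\[
\db a+\cT\pi h=-\nu a-\cT(h-\pi h)-\cT\psi .
\]
With Proposition \ref{prop:hodge} ii), this yields
\[
\|a\|_{s+1}+\|h\|\leq o(1)\big(\|a\|_{s+1}+\|h\|\big)+C|\psi|_{s+k}.
\]
Absorbing the first term, we obtain $|a|_1+|h|_0\leq C|\vp|_b^{5/4}$. The form $\alpha=\alpha'-a$ lies in $F^{k+1}$, and it satisfies \eqref{eq:goal} by \eqref{eq:dec}.
\end{proof}

\subsection{The Nash--Moser algorithm}

The error in Proposition \ref{prop:step} is not quadratic and is controlled in one norm only, so we give the iteration in full. The interpolation inequalities and smoothing operators are those of \cite{H2}.

\begin{prop}\label{prop:nm}
In both cases, for every sufficiently small integrable $\ve$ there is a smooth $x\in\cX$ with $(x\cdot\ve)_3=0$. Any given norm of $x$ can be made arbitrarily small by taking $\ve$ small enough.
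\end{prop}

\begin{proof}
We may increase $b$ freely, and in Case II we assume $b\geq k$. Let $S_t$ be the usual smoothing operators on one-forms, extended by the identity on $V$. In Case II we follow them by $1-\cT$. They then act on $\cX$, and for $t\geq1$ and $p\geq b$,
\[
|S_tv|_p\leq C_pt^{2b}|v|_{p-b},\qquad|v-S_tv|_0\leq C_pt^{b-p}|v|_p .
\]
Put $x_0=0$ and $t_{i+1}=t_i^{9/8}$, with $t_0$ large. Let $v_i$ be given by Proposition \ref{prop:step} for $x_i\cdot\ve$, and set
\[
y_i=S_{t_i}v_i,\qquad x_{i+1}=x_i+y_i,\qquad\vp_i=(x_i\cdot\ve)_3,\qquad\Lambda_{p,i}=|\ve|_p+|x_i|_p .
\]
As long as $\Lambda_{0,i}$ is small, we have $|x_i\cdot\ve|_p\leq C_p\Lambda_{p,i}$.

Let $l=220b$, and fix $c'>0$ so small that $\Lambda_{b,i}\leq c'$ implies $|x_i\cdot\ve|_b\leq c$. Assume that $|\ve|_l\leq t_0^{-100b}$. We prove by induction that
\begin{equation}\label{eq:ind}
|\vp_i|_0\leq t_i^{-100b},\qquad1+\Lambda_{l,i}\leq t_i^{17b},\qquad\Lambda_{l/2+b,i}\leq c' .
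\end{equation}
This holds for $i=0$. Assume it holds up to $i$. The constants below do not depend on $i$ or $t_0$.

Proposition \ref{prop:step} gives $|v_i|_{l-b}\leq Ct_i^{17b}$, so
\[
|y_i|_l\leq Ct_i^{19b},\qquad|y_i-v_i|_0\leq Ct_i^{-201b}.
\]
Interpolating between the norms $0$ and $l$ gives $|\vp_i|_b\leq Ct_i^{-99b}$. Hence
\[
|y_i|_0\leq Ct_i^{-99b},\qquad|\vp_{i+1}|_0\leq C\big(|\vp_i|_b^{5/4}+|y_i-v_i|_0\big)\leq Ct_i^{-123b}.
\]
Since $123>\frac98\cdot100$ and $19<\frac98\cdot17$, the first two bounds in \eqref{eq:ind} hold for $i+1$ when $t_0$ is large. Interpolation also gives $|y_i|_{3l/4}\leq Ct_i^{-10b}$. The sum of these bounds tends to zero as $t_0\to\infty$, and $3l/4\geq l/2+b$. This proves the third bound. It also shows that $x_i$ converges in the norm $|\cdot|_{3l/4}$ to an arbitrarily small $x$ with $(x\cdot\ve)_3=0$.

It remains to show that $x$ is smooth. Let $p\geq l$ be a multiple of $4$ for which $\Lambda_{p/2+b,i}$ is bounded in $i$, as is the case for $p=l$. Then
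\[
|y_i|_p\leq Ct_i^{2b}(1+\Lambda_{p,i}),
\]
where $C$ may now depend on $p$ and $\ve$. So the sequence $(1+\Lambda_{p,i})t_i^{-17b}$ is eventually decreasing, and $|y_i|_p\leq Ct_i^{19b}$. As before, $|y_i|_{3p/4}\leq Ct_i^{-10b}$, so $x_i$ converges in $|\cdot|_{3p/4}$. Since $3p/4\geq(p+4)/2+b$, we can repeat the argument with $p+4$.
\end{proof}

\subsection{Proof of the rigidity theorem}

For the converse we need a version, for forms smooth up to the boundary, of the non-vanishing theorem of Andreotti and Norguet \cite{AN}. The test forms below are of the kind used by H\"ormander \cite{Ho}.

\begin{lem}\label{lem:inf}
Let $M'$ be a compact 3-convex domain in a complex manifold without boundary. Suppose that at some boundary point its Levi form has two negative and $n-3$ positive eigenvalues. Then $H^{0,2}(M')$ is infinite-dimensional.
\end{lem}

\begin{proof}
In suitable holomorphic coordinates centred at that point, $M'$ is given by
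\[
2\operatorname{Re}z_n-|z'|^2+|z''|^2+O(|z|^3)\leq0,\qquad z'=(z_1,z_2),\quad z''=(z_3,\dots,z_n).
\]
For small $\eta>0$ we have $\operatorname{Re}z_n-|z'|^2\leq-|z|^2/4$ on $M'\cap\{|z|\leq3\eta\}$. Let $\chi$ be a cutoff function supported in $|z|<3\eta$ and equal to $1$ on $|z|\leq2\eta$. Put
\[
f_\lambda=\chi\,e^{\lambda(z_n-|z'|^2)}d\bar z_1\wedge d\bar z_2 .
\]
As $\lambda\to\infty$, the form $\db f_\lambda$ is exponentially small in every $C^p(M')$. Using the Neumann operator in degree three, we correct $f_\lambda$ by an exponentially small form to get a closed form $\omega_\lambda$.

Suppose that $\dim H^{0,2}(M')=d<\infty$. For each $\lambda$, some combination $\sum_{j=1}^{d+1}c_j\omega_{j\lambda}$ with $\max|c_j|=1$ equals $\db\alpha$. The range of $\db$ has finite codimension in the closed forms, so it is closed. By the open mapping theorem we may take $|\alpha|_0\leq C\lambda^m$, with $m$ fixed.

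Let $\Sigma_s=\{|z'|\leq\eta,\ z''=(0,\dots,0,s)\}$. For small $s_0$, we have $\del\Sigma_s\subset\operatorname{int}M'$ for all complex $|s|\leq s_0$, and $\Sigma_s\subset M'$ for real $s\in[-s_0,0]$. Define
\[
\Psi(s)=\int_{\del\Sigma_s}\alpha\wedge dz_1\wedge dz_2,\qquad|s|\leq s_0 .
\]
Then $|\Psi|\leq C\lambda^m$. The derivative $\del_{\bar s}\Psi=\int_{\del\Sigma_s}\iota_{\del_{\bar z_n}}\db\alpha\wedge dz_1\wedge dz_2$ is exponentially small. So $\Psi$ is exponentially close to a holomorphic function.

For $s\in[-s_0,0]$, Stokes' theorem gives, up to an exponentially small error,
\[
\Psi(s)=\kappa\lambda^{-2}\sum_jc_jj^{-2}e^{j\lambda s},
\]
with a constant $\kappa\neq0$. This is exponentially small on $[-s_0,-s_0/2]$. By the two-constants theorem, $\Psi$ is exponentially small on $|s|\leq s_0/4$. But the functions $e^{jx}$ are linearly independent on $[-1,0]$, so $\sup_{[-1/\lambda,0]}|\Psi|\geq c\lambda^{-2}$. This is a contradiction.
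\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Case I of Proposition \ref{prop:nm} shows that a) implies b), and b) clearly implies c).

Assume c). Apply Example \ref{ex:twist} to small multiples of a closed $(0,2)$-form. It shows that $H^2(M;\R)\to H^{0,2}(M,I')$ is onto for $I'=I$ and for all complex structures $I'$ near $I$. In particular these groups are finite-dimensional.

Suppose that $M$ is 3-convex and that 2-convexity fails at $x\in\del M$. The Levi form $\mathcal L_x$ then has exactly $n-3$ positive eigenvalues, and the other two are nonpositive. Let $r\leq0$ be a boundary defining function. Let $\phi\geq0$ be a smooth function with $\phi(x)=0$, $d\phi(x)=0$ and positive definite Hessian at $x$. For a constant $K>0$ put
\[
M_\delta=\{r+\delta e^{-K\phi}\leq0\}\subset\operatorname{int}M .
\]
The inward normal at $x$ meets $\del M_\delta$ at distance $O(\delta)$. At that point the Levi form of $M_\delta$ is
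\[
\mathcal L_x-\delta KQ+O(\delta)+O_K(\delta^2),
\]
where $Q$ is positive definite and the constant in $O(\delta)$ is independent of $K$. For $K$ large and then $\delta$ small, it has two negative and $n-3$ positive eigenvalues. Moreover $M_\delta$ is still 3-convex. So $H^{0,2}(M_\delta)$ is infinite-dimensional, by Lemma \ref{lem:inf}.

There are diffeomorphisms $M\to M_\delta$ which converge smoothly to the identity as $\delta\to0$. Pulling back $I$ gives structures $I'$ arbitrarily close to $I$ with infinite-dimensional $H^{0,2}$. This is a contradiction.
\end{proof}

\subsection{Proof of the neighbourhood theorem}

\begin{proof}[Proof of Theorem \ref{thm:nbhd}]
Let $U$ be as in Definition \ref{def:convex}. The integer $k_0$ exists by \eqref{eq:incl}, since $H^{0,2}(U)$ is finite-dimensional.

i) For $k\geq k_0$, equality in \eqref{eq:incl} shows that $\cT$ is injective on $H^{0,2}(U)$. So we are in Case II. Work in the gauge $B$. The structures $\J_t$ of Lemma \ref{lem:model} satisfy \eqref{eq:class} and converge smoothly on $U$ to $(I,\sigma)$. For small $t>0$, Proposition \ref{prop:nm} gives $\xi'\in F^{k+1}$ such that $d\xi'$ is a holomorphic gauge for $\J_t$ on $U$. Put $\xi=t^w(m_t)_*\xi'$. Then $\xi\in F^{k+1}$, and by \eqref{eq:B} the form $B+d\xi$ is a holomorphic gauge for $\J$ on $m_t(U)$.

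ii) Let $j=k_0>k$, and let $\vp\in\Omega_j^{0,2}$ represent a nonzero class. For the structure $e^\vp L_I$ on $NY$, the zero two-form is a gauge of order $j-1\geq k$ which induces $I$. Suppose that $B'$ is a holomorphic gauge near $Y$. Its homogeneous Taylor component of degree $j$ is closed, so it has a homogeneous primitive. Its $(0,2)$-part is $-\vp$, by Example \ref{ex:twist}. So $\vp$ is exact in $\Omega_j^{0,\bullet}$, contrary to its choice.
\end{proof}

\end{document}
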